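\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\newtheorem{THEOREM}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand\Z{\mathbb{Z}}
\newcommand\bi{\mathbf{i}}
\newcommand\bj{\mathbf{j}}
\newcommand\ep{\varepsilon}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\End{\operatorname{End}}

\begin{document}

\title[Tame block algebras via Scopes equivalence]{Tame block algebras of Hecke algebras via Scopes equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20C08, 16G60}

\begin{abstract}
We give a short proof of Ariki's Morita classification of the tame block algebras of Hecke algebras of classical type in characteristic other than two. The proof also tells which block belongs to which class.
\end{abstract}

\maketitle

\section{Introduction}

The representation type of a block algebra of a Hecke algebra of classical type was determined by Erdmann and Nakano \cite{EN02} in type $A$, and by Ariki \cite{Ar17}, with a contribution of Kakei, in types $B$ and $D$. Infinitely many of these blocks are tame, by which we always mean tame and not of finite type. Ariki then showed that they fall into only four Morita classes. We write $A(m_1,m_2,m_3)$ for the Brauer graph algebra of the line with three vertices whose multiplicities are $m_1,m_2,m_3$ in this order, and $e$ for the quantum characteristic.

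\begin{THEOREM}[{\cite[Theorem 2]{Ar21}}]\label{Thm1}
Let $B$ be a tame block algebra of a Hecke algebra of classical type over an algebraically closed field $K$ with $\operatorname{char}K\ne2$.
\begin{itemize}
\item[(1)] In types $A$ and $D$, we have $e=2$, and $B$ is Morita equivalent to $A(2,2,1)$ or $A(2,1,2)$.
\item[(2)] In type $B$ with parameters $q,Q$, one of the following holds.
\begin{itemize}
\item[(a)] $e=2$, and $B$ is Morita equivalent to $A(2,2,1)$, $A(2,1,2)$ or the symmetric Kronecker algebra $K[X,Y]/(X^2,Y^2)$.
\item[(b)] $e\ge4$, $Q=-1$, and $B$ is Morita equivalent to $A(2,2,2)$.
\end{itemize}
\end{itemize}
\end{THEOREM}

As usual, type $D_n$ does not include $D_2=A_1\times A_1$, whose Hecke algebra at $q=-1$ is the symmetric Kronecker algebra.

The proof in \cite{Ar21} determines all algebras derived equivalent to a tame block, by silting mutation and the criterion for tilting discreteness of Brauer graph algebras. Type $D$ is then treated by a computation in the crystal of Kleshchev bipartitions, based on Hu's theorem \cite{Hu03}. A later method, used by Ariki, Song and Wang \cite{ASW23} in higher level, replaces mutation with two general theorems: Brauer graph algebras are closed under derived equivalence \cite{AZ22}, and their derived equivalence classes are classified by \cite{OZ22}.

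We show that none of this is needed. A tame block is joined to the block of a dominant weight by a sequence of simple reflections. A few lines of root combinatorics show that each reflection, except possibly the one adjacent to the dominant weight, is a Scopes equivalence, hence a Morita equivalence. This leaves only blocks of rank at most five. In type $D$, a comparison of residues shows that every tame block is \emph{isomorphic} to a block of type $B$. The result is a sharper statement.

\begin{THEOREM}\label{Thm2}
In Theorem \ref{Thm1}, assume $-Q\in q^{\Z}$ if the type is $B$, and let $n$ be as in Section 2. Then the parameters occur in the following table, and the basic algebra of $B$ is the one shown.
\[
\begin{array}{c|l|c}
\text{type}&\text{parameters}&\text{basic algebra}\\ \hline
A& e=2,\ n=4& A(2,2,1)\\
A& e=2,\ n\ge5& A(2,1,2)\\
B& e=2,\ Q=1,\ n=2& A(2,1,2)\\
B& e=2,\ Q=1,\ n\ge3& A(2,2,1)\\
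B& e=2,\ Q=-1& K[X,Y]/(X^2,Y^2)\\
B& e\ge4,\ Q=-1& A(2,2,2)\\
D& e=2,\ n\ge3& A(2,2,1)
\end{array}
\]
\end{THEOREM}

Like \cite{Ar21}, we start from the criterion for tameness in \cite{EN02} and \cite{Ar17}, and we do not reprove it. However, we use only the list of tame weights, and no derived category occurs in our argument. The small blocks at the dominant weights, which \cite{Ar21} quotes from earlier work, are computed afresh in Section 5.

The equivalences we use go back to Scopes \cite{Sc91}, Jost \cite{Jo97}, and Chuang and Rouquier \cite{CR08}. In type $A$, the reduction to ranks four and five is known; see \cite{EN02} and the introduction of \cite{Ar17}. Testing for Scopes equivalence by means of roots is Webster's idea \cite{We23}. Scopes classes have been classified in general in \cite{We23}, \cite{LQT25} and \cite{CT26}, and are used for blocks of type $B$ with $e\ge3$ in \cite{ALSW25}; we need none of these classifications. The method of reading off a small algebra from its graded dimensions is taken from \cite{Ar17}.

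\section{Preliminaries}

We fix an algebraically closed field $K$ with $\operatorname{char}K\ne2$, and $q,Q\in K^\times$ with $q\ne1$. The \textbf{quantum characteristic} $e$ is the multiplicative order of $q$. Modules are finite dimensional right modules.

The Hecke algebra $H_n(q,Q)$ of type $B$ has generators $T_0,\dots,T_{n-1}$, subject to the braid relations of type $B_n$ and
\[
(T_0-Q)(T_0+1)=0,\qquad (T_r-q)(T_r+1)=0\quad(1\le r<n).
\]
The Hecke algebra $H^A_n(q)$ of type $A$ is generated by $T_1,\dots,T_{n-1}$. Let $\sigma$ be the automorphism of $H_n(q,1)$ which negates $T_0$ and fixes the other generators. Its fixed points form the Hecke algebra $H^D_n(q)$ of type $D$. Since $D_3=A_3$, we have $H^D_3(q)\simeq H^A_4(q)$.

We use the standard notation $\alpha_i,\Lambda_i$ $(i\in\Z/e\Z)$, $\delta$, $(\ ,\ )$ and $W=\langle s_i\rangle$ for the affine Lie algebra of type $A^{(1)}_{e-1}$. Put $\Lambda=\Lambda_0$ in type $A$, and $\Lambda=\Lambda_0+\Lambda_s$ in type $B$ with $-Q=q^s$. By \cite{LM07}, the blocks, for all $n$ together, correspond to the weights $\Lambda-\beta$ of the integrable module $V(\Lambda)$, and $n$ is the height of $\beta$. We denote the block by $R^\Lambda(\beta)$. In type $B$, let $L_1=-T_0$ and $L_{r+1}=q^{-1}T_rL_rT_r$. Then $R^\Lambda(\beta)$ is the sum of the simultaneous generalized eigenspaces of $L_1,\dots,L_n$ for the eigenvalues $(q^{i_1},\dots,q^{i_n})$ with $\alpha_{i_1}+\dots+\alpha_{i_n}=\beta$.

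We may and do assume that $e$ is finite. Indeed, if $e=\infty$, the Hecke algebras are semisimple except in type $B$ with $-Q=q^s$, and in that case the presentation of \cite{BK09a} identifies each block with a block for the same $s$ and a large finite $e$.

\begin{thm}[{\cite{EN02}, \cite[Theorems A and B, Corollary 3.3, Appendix 1]{Ar17}}]\label{tame list}
\leavevmode
\begin{itemize}
\item[(1)] $R^\Lambda(\beta)$ is tame if and only if $\Lambda-\beta$ is $W$-conjugate to one of the following dominant weights $\eta_0=\Lambda-\beta_0$.
\begin{itemize}
\item[(a)] $e=2$, $\Lambda=\Lambda_0$, $\beta_0=2\delta$.
\item[(b)] $e=2$, $\Lambda=\Lambda_0+\Lambda_1$, $\beta_0=\delta$.
\item[(c)] $e=2$, $\Lambda=2\Lambda_0$, $\beta_0=\delta$.
\item[(d)] $e\ge4$, $\Lambda=2\Lambda_0$, $\beta_0=\alpha_{-1}+2\alpha_0+\alpha_1$.
\end{itemize}
\item[(2)] If $-Q\notin q^{\Z}$, a block of $H_n(q,Q)$ is Morita equivalent to a tensor product of two blocks of type $A$ \cite{DJ92}. If it is tame, then $e=2$, and either one factor is simple and the other is tame, or both factors are Morita equivalent to $K[X]/(X^2)$.
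\end{itemize}
\end{thm}

By (2), Theorem \ref{Thm1} follows from Theorem \ref{Thm2}. Note that in all four cases
\begin{equation}\label{defect}
(\Lambda,\Lambda)-(\eta,\eta)=2(\Lambda,\beta_0)-(\beta_0,\beta_0)=4\qquad(\eta\in W\eta_0).
\end{equation}

\begin{lem}\label{swap}
Let $e=2$, $\Lambda=\Lambda_0+\Lambda_1$ and $B=R^\Lambda(m_0\alpha_0+m_1\alpha_1)\ne0$, where $m_0\ne m_1$. Then $\sigma(B)=R^\Lambda(m_1\alpha_0+m_0\alpha_1)$, and $(B\times\sigma(B))^\sigma$ is a block algebra of $H^D_n(-1)$ isomorphic to $B$.
\end{lem}
\begin{proof}
We have $\sigma(L_r)=-L_r=qL_r$, so $\sigma$ exchanges the residues $0$ and $1$. This gives the formula for $\sigma(B)$. As $\sigma(B)\ne B$, the map $x\mapsto x+\sigma(x)$ is an isomorphism from $B$ onto $(B\times\sigma(B))^\sigma$. The latter is therefore an indecomposable direct factor of $H^D_n(-1)$.
\end{proof}

\section{Scopes equivalence}

The $i$-induction and $i$-restriction functors $F_i$, $E_i$ are exact and biadjoint. They act as the Chevalley generators $f_i$, $e_i$ on the sum of the complexified Grothendieck groups of the $R^\Lambda(\beta)$. This sum is $V(\Lambda)$, and $R^\Lambda(\beta)$ contributes the weight space $V(\Lambda)_{\Lambda-\beta}$ \cite{Ar96}, \cite{AM00}. Moreover, $F_i^k$ is a direct sum of $k!$ copies of a functor $F_i^{(k)}$ \cite[Sections 4, 5 and 7.2]{CR08}.

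The following lemma is well known (\cite{CR08}, \cite[Lemma 3.1]{We23}). We include a proof to show how little it requires.

\begin{lem}\label{Scopes}
Let $\eta$ be a weight of $V(\Lambda)$ with $k=(\eta,\alpha_i)>0$, and suppose that $\eta+\alpha_i$ is not a weight. Then the blocks of weights $\eta$ and $s_i\eta$ are Morita equivalent.
\end{lem}
\begin{proof}
Let $F=F_i^{(k)}$, and let $E$ be its right adjoint. Both are exact, and they act on Grothendieck groups as $f_i^k/k!$ and $e_i^k/k!$. Since $e_i$ kills $V(\Lambda)_\eta$, these operators are mutually inverse bijections between $V(\Lambda)_\eta$ and $V(\Lambda)_{s_i\eta}$, by the representation theory of $\mathfrak{sl}_2$. Thus $EF$ and $FE$ preserve composition length on the two blocks. In particular, $F$ and $E$ kill no nonzero module there, so they are faithful. Hence the unit $M\to EFM$ is injective and the counit $FEN\to N$ is surjective. Comparing lengths, we see that both are isomorphisms.
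\end{proof}

\section{Scopes classes of tame block algebras}

Let $\eta_0=\Lambda-\beta_0$ be one of the weights in Theorem \ref{tame list}(1). The key point is that Lemma \ref{Scopes} applies almost everywhere on its orbit.

\begin{lem}\label{key}
Let $\eta\in W\eta_0$ and $k=(\eta,\alpha_i)>0$. If $\eta+\alpha_i$ is a weight of $V(\Lambda)$, then $e=2$, $k=1$ and $\eta=\eta_0$.
\end{lem}
\begin{proof}
Suppose that we are in case (d). Write $\eta=w\eta_0$ and $\alpha=w^{-1}\alpha_i$. The root $\alpha$ is positive, because $\eta_0$ is dominant and $(\eta_0,\alpha)=k>0$. Since $\eta_0+\alpha=w^{-1}(\eta+\alpha_i)$ is a weight, we have $\alpha\le\beta_0$. So $\alpha$ is a combination of $\alpha_{-1},\alpha_0,\alpha_1$. But $\eta_0$ is orthogonal to these three roots, a contradiction.

Hence $e=2$. No weight of $V(\Lambda)$ is longer than $\Lambda$ \cite[Proposition 11.4]{Kac}, so \eqref{defect} gives
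\[
2k+2=(\eta+\alpha_i,\eta+\alpha_i)-(\eta,\eta)\le4 ,
\]
that is, $k=1$. Then $(\eta,\alpha_{1-i})=(\Lambda,\delta)-1\ge0$. Thus $\eta$ is dominant, and $\eta=\eta_0$.
\end{proof}

\begin{prop}\label{reduction}
Let $\Lambda-\beta\in W\eta_0$ with $\beta\ne\beta_0$. Then $R^\Lambda(\beta)$ is Morita equivalent to
\begin{itemize}
\item $R^\Lambda(2\delta+\alpha_0)$ in case {\rm(a)},
\item $R^\Lambda(\delta+\alpha_0)$ or $R^\Lambda(\delta+\alpha_1)$ in case {\rm(b)},
\item $R^\Lambda(\beta_0)$ in cases {\rm(c)} and {\rm(d)}.
\end{itemize}
\end{prop}
\begin{proof}
Start with $\eta=\Lambda-\beta$. As long as $\eta$ is not dominant, choose $i$ with $(\eta,\alpha_i)<0$ and replace $\eta$ with $s_i\eta$. The height of $\Lambda-\eta$ decreases, so we arrive at $\eta_0$. By Lemmas \ref{Scopes} and \ref{key}, applied to $s_i\eta$, every step but the last preserves the Morita class. So does the last, unless $e=2$ and $(\eta_0,\alpha_i)=1$. This exception does not occur in cases (c) and (d). In cases (a) and (b), the last step starts from $\eta_0-\alpha_i$, and $i=0$ in case (a).
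\end{proof}

\section{Computation of the basic algebras}

It remains, in types $A$ and $B$, to identify $R^\Lambda(\beta_0)$ and the blocks in Proposition \ref{reduction}.

\subsection{}
For $m=1,2$, the algebra $A(2,m,2)$ is given by the quiver and relations
\[
\xymatrix{1\ar@(dl,ul)^{a}\ar@<1mm>[r]^{\mu}&2\ar@<1mm>[l]^{\nu}\ar@(ur,dr)^{b}}
\qquad
\begin{array}{l}
a\mu=\nu a=\mu b=b\nu=0,\\
a^2=(\mu\nu)^m,\quad b^2=(\nu\mu)^m .
\end{array}
\]
We obtain $A(2,2,1)$ by taking $m=2$ and omitting $b$ and the relations involving it. Each of these algebras is spanned by the two idempotents, the loops, and the alternating paths in $\mu,\nu$ of length at most $2m$. Put $p=1+v^2+v^4$.

\begin{lem}\label{recognition}
Let $A$ be a graded algebra with a symmetrizing form $t$ that vanishes outside degree $4$. Let $1=\ep_1+\ep_2$ be a sum of orthogonal idempotents of degree $0$, and let $c_{ij}=\dim_v\ep_iA\ep_j$ be the graded dimensions.
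\begin{itemize}
\item[(1)] If $c_{11}=c_{22}=p$ and $c_{12}=c_{21}=v^2$, then $A\simeq A(2,1,2)$.
\item[(2)] Suppose that $c_{11}=p+v^2$ and $c_{12}=c_{21}=v+v^3$, and that $z^2\ne0$ for some $z\in\ep_1A\ep_2A\ep_1$ of degree $2$. Then $A\simeq A(2,2,1)$ if $c_{22}=p$, and $A\simeq A(2,2,2)$ if $c_{22}=p+v^2$.
\end{itemize}
\end{lem}
\begin{proof}
Let $m=1$ in (1) and $m=2$ in (2). The form $t(xy)$ pairs $\ep_iA_d\ep_j$ perfectly with $\ep_jA_{4-d}\ep_i$. Choose nonzero $\mu\in\ep_1A\ep_2$ and $\nu\in\ep_2A\ep_1$ of lowest degree. Then $(\mu\nu)^m\ne0$: in (1) by the pairing, and in (2) because $z$ is a multiple of $\mu\nu$. Since $t$ is injective on the line $\ep_iA_4\ep_i$, we may rescale so that $t((\mu\nu)^m)=t((\nu\mu)^m)=1$.

In (1), choose orthonormal bases $\{a\}$ of $\ep_1A_2\ep_1$ and $\{b\}$ of $\ep_2A_2\ep_2$. In (2), extend $\mu\nu$ and $\nu\mu$ to orthonormal bases $\{\mu\nu,a\}$ and $\{\nu\mu,b\}$ of these spaces, omitting $b$ if $c_{22}=p$. Then $a^2=(\mu\nu)^m$ and $b^2=(\nu\mu)^m$, since $t$ takes the value $1$ on all four. The products $a\mu,\nu a,\mu b,b\nu$ vanish: in (1) for degree reasons, and in (2) because they have degree $3$ and pair to zero with $\nu$ or $\mu$. So we have a homomorphism from the Brauer graph algebra to $A$, and it maps the spanning set above to a basis.
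\end{proof}

\subsection{}
By \cite{BK09a}, $R=R^\Lambda(\beta)$ is a cyclotomic quiver Hecke algebra. It is generated by orthogonal idempotents $e(\bi)$ with sum $1$, one for each $\bi=(i_1,\dots,i_n)$ with $\sum\alpha_{i_r}=\beta$, by commuting elements $y_1,\dots,y_n$ which commute with the $e(\bi)$, and by $\psi_1,\dots,\psi_{n-1}$. We have $\psi_re(\bi)=e(s_r\bi)\psi_r$, and $\psi_r$ commutes with $\psi_u$ for $|r-u|>1$. The other relations, to be multiplied on the right by $e(\bi)$, are as follows.
\begin{itemize}
\item $y_1^{(\Lambda,\alpha_{i_1})}=0$.
\item Let $g$ be a polynomial in the $y$'s. If $i_r\ne i_{r+1}$, then $\psi_rg=(s_rg)\psi_r$. If $i_r=i_{r+1}$, then $\psi_r^2=0$ and $\psi_rg=(s_rg)\psi_r+\partial_rg$, where $\partial_rg=(g-s_rg)/(y_{r+1}-y_r)$; hence $\psi_rg\psi_r=(\partial_rg)\psi_r$.
\item If $i_r\ne i_{r+1}$ are not adjacent, then $\psi_r^2=1$. If they are adjacent, then $\psi_r^2=\pm(y_r-y_{r+1})$ for $e>2$, and $\psi_r^2=-(y_r-y_{r+1})^2$ for $e=2$.
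\item $\psi_r\psi_{r+1}\psi_r-\psi_{r+1}\psi_r\psi_{r+1}=0$, unless $i_r=i_{r+2}$ is adjacent to $i_{r+1}$. In that case it equals $\pm1$ for $e>2$, and $y_r-2y_{r+1}+y_{r+2}$ for $e=2$.
\end{itemize}
The grading is given by $\deg y_r=2$ and $\deg\psi_re(\bi)=-(\alpha_{i_r},\alpha_{i_{r+1}})$. Put $P(\bi)=e(\bi)R$ and $[2]=v+v^{-1}$. We use three standard facts.
\begin{itemize}
\item[(i)] For any choice of reduced words, the elements $g\psi_we(\bi)$ span $R$. If $i_r=i_{r+1}$, then $\psi_ry_{r+1}e(\bi)$ is an idempotent, and $P(\bi)\simeq[2]P'$, where $P'$ is a shift of $\psi_ry_{r+1}e(\bi)R$. This may be repeated for disjoint pairs $\{r,r+1\}$. See \cite[Section 2]{KL09}.
\item[(ii)] $\dim_ve(\bi)Re(\bj)=\sum_\lambda k_\lambda(\bi)k_\lambda(\bj)$, where $k_\lambda(\bi)=\sum v^{\deg T}$ is summed over the standard tableaux $T$ of shape $\lambda$ with residue sequence $\bi$ \cite[Theorem 4.20]{BK09b}. Here each entry $r$ contributes to $\deg T$ the number of addable minus the number of removable $i_r$-nodes below it, in the shape filled by $1,\dots,r$. The second component of a bipartition $(\lambda'|\lambda'')$ lies below the first.
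\item[(iii)] $R$ has a symmetrizing form that vanishes outside degree $2(\Lambda,\beta)-(\beta,\beta)$ \cite[Corollary 6.18]{HM10}. For our blocks this degree is $4$, by \eqref{defect}.
\end{itemize}
If $P_1,P_2$ are graded projective modules, then $\End_R(P_1\oplus P_2)$ is an idempotent truncation of a graded matrix algebra over $R$, so it inherits the form in (iii). We apply Lemma \ref{recognition} to this algebra. To find $z$ in part (2), we use the following observation.
\begin{itemize}
\item[$(*)$] If a commutative graded algebra is nonzero in degree $4$, and is generated by elements $x,z$ of degree $2$ with $xz=(x+z)^2=0$, then $z^2\ne0$.
\end{itemize}
Indeed, $x^2=-z^2$, so $z^2$ spans the degree $4$ part.

\subsection{}
We now go through the blocks.

\begin{prop}\label{small}
The basic algebras are as follows, where $e=2$ in {\rm(1)--(4)}.
\begin{itemize}
\item[(1)] $K[X,Y]/(X^2,Y^2)$ for $R^{2\Lambda_0}(\delta)$.
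\item[(2)] $A(2,1,2)$ for $R^{\Lambda_0+\Lambda_1}(\delta)$.
\item[(3)] $A(2,2,1)$ for $R^{\Lambda_0+\Lambda_1}(\delta+\alpha_i)$, $i=0,1$, and for $R^{\Lambda_0}(2\delta)$.
\item[(4)] $A(2,1,2)$ for $R^{\Lambda_0}(2\delta+\alpha_0)$.
\item[(5)] $A(2,2,2)$ for $R^{2\Lambda_0}(\alpha_{-1}+2\alpha_0+\alpha_1)$, $e\ge4$.
\end{itemize}
\end{prop}
\begin{proof}
(1) Here $e(10)=0$, so $\psi_1=0$. The remaining relations are $y_1^2=(y_1-y_2)^2=0$.

(2) The relations read $y_1=0$, $y_2\psi_1=\psi_1y_2=0$ and $\psi_1^2=-y_2^2$. They are those of $A(2,1,2)$ for $a=y_2e(01)$, $b=y_2e(10)$, $\mu=e(01)\psi_1$ and $\nu=-e(10)\psi_1$.

(3) The two blocks $R^{\Lambda_0+\Lambda_1}(\delta+\alpha_i)$ make up $H_3(-1,1)$. By Lemma \ref{swap}, both are isomorphic to $H^D_3(-1)\simeq H^A_4(-1)=R^{\Lambda_0}(2\delta)$. So we need only treat $R=R^{\Lambda_0+\Lambda_1}(\delta+\alpha_0)$. Two residue sequences occur, and the $k_\lambda(\bi)$ are
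\[
\begin{array}{c|ccccc}
&(3|\emptyset)&(1^3|\emptyset)&(1|2)&(1|1^2)&(\emptyset|2,1)\\ \hline
010&v^2&v&v&1&0\\
100&0&0&v^2[2]&v[2]&[2]
\end{array}
\]
Let $P_1=P(010)$ and $P(100)\simeq[2]P_2$. Then $P_1\oplus P_2$ is a progenerator, and $c_{11}=p+v^2$, $c_{12}=c_{21}=v+v^3$, $c_{22}=p$.

Put $\ep=e(010)$. As $e(001)=0$, we have $\psi_2\ep=0$. Hence $\ep R\ep$ is generated by the $y_r\ep$, by (i). We also get $(y_2-y_3)^2\ep=0$ and, since $y_1=0$,
\[
z:=\psi_1\psi_2\psi_1\ep=(y_3-2y_2)\ep .
\]
This element factors through $P(100)$. Let $x=y_2\ep$. Then $x,z$ generate $\ep R\ep$, we have $(x+z)^2=0$, and $xz=\psi_1y_1\psi_2\psi_1\ep=0$. Now $(*)$ and Lemma \ref{recognition}(2) apply.

(4) Again two residue sequences occur:
\[
\begin{array}{c|ccccc}
&(5)&(3,2)&(3,1^2)&(2^2,1)&(1^5)\\ \hline
01010&v^2&v^2&2v&1&1\\
01100&0&v^2[2]^2&v[2]^2&[2]^2&0
\end{array}
\]
Let $P=P(01010)$ and $\omega=\psi_2\psi_4e(01100)$. By (i), $P(01100)\simeq[2]^2P_2$, where $P_2$ is a shift of $fR$ for the idempotent $f=\omega y_3y_5$. The table gives
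\begin{gather*}
\dim_v\End(P)=2p+2v^2,\qquad \dim_v\End(P_2)=p,\\
\dim_v\Hom(P,P_2)=\dim_v\Hom(P_2,P)=p+v^2 .
\end{gather*}
We have
\[
\omega\psi_3^2\omega=-\partial_2\partial_4\bigl((y_3-y_4)^2\bigr)\,\omega=-2\omega ,
\]
so $f=-\frac12(\omega\psi_3)\,e(01010)\,(\psi_3f)$. Thus the identity of $P_2$ factors through $P$ by two homogeneous maps. Both have degree $0$, because their degrees are nonnegative and add up to $0$. Hence $P\simeq P_1\oplus P_2$ as graded modules, and $P$ is a progenerator. Subtracting, we find $c_{11}=c_{22}=p$ and $c_{12}=c_{21}=v^2$, and Lemma \ref{recognition}(1) applies.

(5) Let $\ep_1=e(0,1,-1,0)$, $\ep_2=e(0,1,0,-1)$ and $P_i=\ep_iR$. The table is
\[
\begin{array}{c|cccccc}
&(2^2|\emptyset)&(2,1|1)&(2|1^2)&(1^2|2)&(1|2,1)&(\emptyset|2^2)\\ \hline
\ep_1&v^2&v&0&0&v&1\\
\ep_2&0&v^2&v&v&1&0
\end{array}
\]
so $c_{11}=c_{22}=p+v^2$ and $c_{12}=c_{21}=v+v^3$. In particular, $P_1$ and $P_2$ are indecomposable and non-isomorphic. The weight space of this block is the zero weight space of the simple $\mathfrak{sl}_4$-module with highest weight $(2,2,0,0)$, which has dimension two. Therefore $R$ has two simple modules, and $P_1\oplus P_2$ is a progenerator.

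As $e(\bi)=0$ for $i_1\ne0$, the element $\psi_1$ kills $\ep_1$, $\ep_2$ and $\ep'=e(0,-1,1,0)$. Hence $y_2=y_1$ on $\ep_1$ and on $\ep'$. From $\ep_1=\psi_2\ep'\psi_2$ we then get $y_3\ep_1=y_1\ep_1$. The only nontrivial permutation fixing $(0,1,-1,0)$ is $s_1s_2s_3s_2s_1$, so (i) shows that $\ep_1R\ep_1$ is generated by $y_1\ep_1$ and $y_4\ep_1$. Since $2\ne0$, it is also generated by
\[
x=(y_1+y_4)\ep_1,\qquad z=(y_1-y_4)\ep_1=\pm\psi_3\ep_2\psi_3 .
\]
We have $(x+z)^2=4y_1^2\ep_1=0$. The braid relation gives $\ep_2=\pm\psi_2\psi_1\psi_2\ep_2$, whence
\[
(y_1+y_3)\ep_2=\pm\psi_2(y_1+y_2)\psi_1\psi_2\ep_2=\mp\psi_2\psi_1y_1^2\psi_1\psi_2\ep_2=0 .
\]
So $xz=\pm\psi_3(y_1+y_3)\ep_2\psi_3=0$, and $(*)$ and Lemma \ref{recognition}(2) apply.
\end{proof}

Propositions \ref{reduction} and \ref{small} prove Theorem \ref{Thm2} in types $A$ and $B$.

\section{Tame block algebras of type $D$}

\begin{prop}\label{type D}
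Let $A$ be a tame block algebra of $H^D_n(q)$, where $n\ge3$. Then $e=2$, and $A$ is isomorphic to a block algebra of $H_n(-1,1)$.
\end{prop}
\begin{proof}
Write $H=H_n(q,1)$ and $H^D=H^D_n(q)$. We have $H=H^D\oplus H^DT_0$ and $T_0^2=1$, and conjugation by $T_0$ preserves $H^D$. Let $c$ be the sum of the distinct conjugates of the identity element of $A$. Then $c$ is central in $H$, the algebra $cH^D$ is a product of one or two copies of $A$, and $cH$ is a skew group algebra of $\Z/2\Z$ over $cH^D$.

Since $2\ne0$, every module over $cH$ or $cH^D$ is a direct summand of the module obtained by passing to the other algebra and back, by restriction and induction. So the two algebras have the same representation type. This is clear for finite type, and for wild type it is the criterion \cite[Proposition 7.1]{Ar17}. Hence $cH$ has a tame block $B$.

For $Q=1$, only case (1)(b) of Theorem \ref{tame list} is possible: cases (c) and (d) require $Q=-1$, while (2) requires both $q=-1$ and $-1\notin q^{\Z}$. Thus $e=2$ and $B=R^\Lambda(m_0\alpha_0+m_1\alpha_1)$ with $\Lambda=\Lambda_0+\Lambda_1$. If $m_0=m_1$, the weight of $B$ is dominant, so it equals $\Lambda-\delta$ and $n=2$. Therefore $m_0\ne m_1$. As $\sigma(c)=c$, Lemma \ref{swap} gives a block of $cH^D$ isomorphic to $B$, and so $A\simeq B$.
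\end{proof}

By the type $B$ case, $A$ is Morita equivalent to $A(2,2,1)$. This completes the proof of Theorem \ref{Thm2}, and with it the proof of Theorem \ref{Thm1}.

\end{document}
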